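\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fol}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{remdef}[prop]{Definition and Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathcal{A}}

\title{On the multiplicities of a simplicial arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simplicial arrangement of $n$ lines in the real projective plane with a vertex of multiplicity greater than $1300\,n^{3/5}$ belongs to one of the three known infinite families. It follows that Gr\"unbaum's finiteness conjecture holds for arrangements whose roots lie, up to five percent, on an algebraic curve of bounded degree.
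\end{abstract}

\maketitle

\section{Introduction}

Weyl groupoids with a root system can be described as Tits arrangements with an integrality property \cite{CMW19}, and the finite ones are all known \cite{CH15}. Once integrality is dropped, the classification is open even for finite arrangements of rank three. These are the simplicial arrangements of Melchior \cite{Me41}: finite sets of lines which cut the real projective plane into triangles. Three infinite families are known, namely the near pencils and two families coming from regular polygons. All other simplicial arrangements are called sporadic, and Gr\"unbaum conjectured that there are only finitely many of them, see \cite{Gr72}, \cite{Gr09}. About a hundred have been found. The largest one has $51$ lines and is very recent \cite{Si26}.

In the crystallographic case, the computer-free proof of finiteness \cite{Cu21} passes through a bound for the parabolic subarrangements of rank two, that is, for the multiplicities of the vertices. For an arbitrary sporadic arrangement of $n$ lines, the only such bound known to us is $n/2$, see \cite{Ge18} or \cite[Prop.\ 2.5]{PT24}. Gr\"unbaum's conjecture was verified for supersolvable arrangements by Cuntz and M\"ucksch \cite{CM19}, and for arrangements with $O(n)$ double points by Panov and Tahar \cite{PT24}, who rely on the structure theorem of Green and Tao \cite{GT13}. In both situations one vertex carries about half of the lines, and the hypothesis strongly constrains the remaining ones. We show that a much smaller vertex suffices, with no assumption on the rest of the arrangement.

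\begin{theo}[Thm.\ \ref{thm:main}]\label{intro1}
In a sporadic simplicial arrangement of $n$ lines, every vertex lies on at most $1300\,n^{3/5}$ lines.
\end{theo}

Cuntz and Geis \cite{CG20} classified the affine Tits arrangements of rank three whose roots lie on a cubic curve. For finite arrangements, Theorem \ref{intro1} together with results of \cite{RSZ16} and \cite{PT24} allows us to treat curves of any degree.

\begin{theo}[Thm.\ \ref{thm:curves}]\label{intro2}
For every $D$ there is an $n_0$ such that a simplicial arrangement of $n\ge n_0$ lines belongs to one of the three infinite families if at least $\frac{19}{20}n$ of its roots lie on an algebraic curve of degree at most $D$.
\end{theo}

We do not prove Gr\"unbaum's conjecture itself. Large arrangements in which all multiplicities are below the bound of Theorem \ref{intro1} remain to be excluded.

The proof views the roots as a planar point set $P$ attached to a vertex of multiplicity $m$. The convex hull of $P$ has at least $m$ corners, a fact also used in \cite{Cu21} and \cite{PT24}. We apply Euler's relation level by level and combine it with the bound of Alon and Gy\H{o}ri \cite{AG86} for small semispaces. This shows that any substantial surplus of points near the boundary of the hull grows with the depth $j$ at least like $j^{2/5}$. If $m$ is large there is no room for such growth, so some arc of the hull has no other points near it. We then show that this arc propagates to a regular polygon, and that a second polygon inside it is again too expensive. As in \cite{GT13}, the rigid objects are triangular grids on a cubic curve.

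Section \ref{sec:not} fixes the notation, and Section \ref{sec:levels} contains the growth estimate. The regular polygon is constructed in Section \ref{sec:arcs}. In Section \ref{sec:second} we study the remaining roots and prove Theorem \ref{intro1}. Section \ref{sec:cons} contains Theorem \ref{intro2} and a bound for the number of symmetries.

\section{Spherical Tits arrangements of rank three}\label{sec:not}

\subsection{Simplicial arrangements}

\begin{defi}
Let $V=\RR^3$. In this paper a \textit{simplicial arrangement} is a spherical Tits arrangement of rank three in the sense of \cite{CMW17}: a finite set $\AAA$ of linear planes in $V$ all of whose chambers are open simplicial cones. We regard nonzero vectors as points of the sphere $(V\setminus\{0\})/\RR_{>0}$ and call the elements of $\AAA$ \textit{lines}. They cut the sphere into \textit{vertices}, \textit{edges} and triangular \textit{chambers}. The \textit{multiplicity} of a vertex is the number of lines through it, and $m(\AAA)$ denotes the largest multiplicity. A \textit{root} is a linear form whose kernel is in $\AAA$. We count roots as points of $\PP(V^*)$.
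\end{defi}

\begin{defi}
A \textit{near pencil} is a simplicial arrangement in which all lines but one have a common point. The arrangement $\AAA(2m,1)$, $m\ge3$, consists of the sides and the axes of symmetry of a regular $m$-gon. For even $m$, adding the line at infinity gives $\AAA(2m+1,1)$. A simplicial arrangement is \textit{sporadic} if it is neither a near pencil nor projectively equivalent to one of these.
\end{defi}

\begin{lem}[{\cite[Lemma 2.2]{PT24}}]\label{lem:double}
If both endpoints of some edge of a simplicial arrangement have multiplicity two, then the arrangement is a near pencil.
\end{lem}

\subsection{The roots seen from a vertex}

Until the end of Section \ref{sec:second}, $\AAA$ is a simplicial arrangement of $n$ lines which is not a near pencil, and $v$ is a vertex of multiplicity $m\ge3$.

\begin{remdef}
Write $V=\RR^2\times\RR$ with $v=(0,1)$. Every line not passing through $v$ is the kernel $H_p$ of a unique form
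\[ \alpha_p(u,h)=h-\langle p,u\rangle,\qquad p\in\RR^2. \]
Let $P$ be the set of these $n-m$ points $p$, and let $Q$ be its convex hull. Applying an affine transformation to $P$ amounts to choosing other coordinates on $V$.

A point $z=(u,h)$ with $u\ne0$ defines the closed half plane $z^+=\{x\in\RR^2\mid\langle x,u\rangle\ge h\}$, whose boundary we denote by $\ell_z$. Thus $z\in H_p$ if and only if $p\in\ell_z$. The \textit{meridian} of direction $u$ is $\{(u,h)\mid h\in\RR\}$; it runs from $v$ at the top to $-v$ at the bottom. The lines through $v$ consist of $2m$ meridians. These meridians and their directions are called \textit{radial}.
\end{remdef}

To distinguish them from the vertices of $\AAA$, we call the vertices of $Q$ \textit{corners}.

\begin{lem}\label{lem:hull}
The set $Q$ is a polygon, and its number $k$ of corners satisfies $m\le k\le2m$. In particular $|P|\ge n/2$.
\end{lem}
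\begin{proof}
Let $F(u)=\max_{p\in P}\langle p,u\rangle$. A chamber with vertex $v$ consists of the points $(u,h)$ with $h>F(u)$ and $u$ between two consecutive radial directions. It is a triangle, so $F$ is linear between these directions. Hence the outer normal of each side of $Q$ is radial. If two consecutive radial directions $u,u'$ were interior to the normal cone of one corner, then $(u,F(u))$ and $(u',F(u'))$ would be adjacent vertices of multiplicity two. By Lemma \ref{lem:double}, each normal cone therefore has at most one radial direction in its interior. For a point or a segment this would leave at most four radial directions. So $Q$ is a polygon and $k\le2m\le2k$.
\end{proof}

\begin{defi}
The chambers of the arrangement $\{H_p\mid p\in P\}$ are called \textit{cells}. For $z\ne\pm v$, the \textit{level} $a(z)$ is the number of points of $P$ in the interior of $z^+$; it is constant on each cell. We set $\mu(z)=|P\cap\ell_z|$ and call $z$ a \textit{crossing} if $\mu(z)\ge2$.
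\end{defi}

\begin{lem}\label{lem:cell}
A cell of level $i$ with $0<i<|P|$ is a triangle, or a quadrilateral with a diagonal on a radial meridian.
\end{lem}
\begin{proof}
The closure of the cell does not contain $\pm v$, so the radial meridians cut it along pairwise disjoint closed chords. If there were two such chords, then some piece would have two disjoint sides and would not be a triangle. Hence the cell is a chamber or a union of two chambers with a common radial edge.
\end{proof}

\section{Counting by levels}\label{sec:levels}

\subsection{Euler's relation}

\begin{defi}
Fix an integer $j$ with $2\le j\le|P|/3$. For a crossing $z$ with $a(z)\le j$ write $\mu=\mu(z)$ and $b=j-a(z)$, and put
\[ \chi(z)=\begin{cases}3-\mu&\text{if }\mu\le b,\\ 1-b&\text{if }\mu>b,\end{cases}
\qquad\qquad \Phi(z)=\sum_{0<t<\min(b,\mu)}\min(t,\mu-t). \]
Let $\Psi(z)$ be the number of two-element subsets of $\{1,\dots,\mu\}$ which lie among the first $b$ or among the last $b$ elements. All sums over $z$ in this section run over the crossings with $a(z)\le j$.
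\end{defi}

The first lemma is a truncated form of Melchior's equality.

\begin{lem}\label{lem:euler}
We have $\sum_z\chi(z)\le m(j+3)$.
\end{lem}
\begin{proof}
Let $1\le i\le j$. Let $f_i$ be the number of cells of level $i$, and $g_i$ the number of quadrilaterals among them. Such a cell is a convex polygon which stays away from $\pm v$ and has no side on a meridian. So it has a first and a last vertex as the direction $u$ turns. Around a crossing with parameters $a$ and $\mu$ there is one cell of level $a$ above it and one cell of level $a+\mu$ below it. For each level strictly between $a$ and $a+\mu$, one cell begins and one cell ends at the crossing. We count the last vertices of the cells of level $i$, and then the vertices which are neither first nor last. By Lemma \ref{lem:cell} this gives
\begin{align*}
f_i&=|\{z\mid a(z)<i<a(z)+\mu(z)\}|,\\
f_i+g_i&=|\{z\mid a(z)=i\}|+|\{z\mid a(z)+\mu(z)=i\}|.
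\end{align*}
Subtract the first equation from the second and sum over $1\le i\le j$. A crossing with $1\le a(z)\le j$ contributes $\chi(z)$, and each of the $k$ crossings of level $0$ contributes $\chi(z)-1$. Therefore
\[ \sum_z\chi(z)=k+g_1+\dots+g_j. \]
A meridian meets at most one cell of each level. If it contains a diagonal of a cell of level $i$, then it leaves this cell downwards through a crossing and meets no cell of level $i+1$. Hence $g_i+g_{i+1}\le2m$, and $g_1+\dots+g_j\le m(j+1)$. Finally $k\le2m$.
\end{proof}

\subsection{Rotating the direction}

\begin{remdef}
A direction $u$ is \textit{generic} if $\langle\cdot,u\rangle$ is injective on $P$. We then list $P$ by decreasing values of $\langle\cdot,u\rangle$ and speak of the \textit{position} $1,\dots,|P|$ of a point. Let $u$ make one full turn. When it passes the direction of a crossing $z$, the points in the positions $a(z)+1,\dots,a(z)+\mu(z)$ are reversed, and no other changes occur. This is the circular sequence of Goodman and Pollack \cite{GP84}.

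For $i\ge1$ let $P_i$ be the set of points which have position at most $i$ in some generic direction. The \textit{excess} is
\[ E_i=|P_i|-m. \]
The set $P_1$ consists of the corners of $Q$, so $0\le E_1\le E_2\le\dots\le n$.
\end{remdef}

\begin{lem}\label{lem:flux}
We have $|P_1|+\dots+|P_{j-1}|\le\sum_z\Phi(z)$.
\end{lem}
\begin{proof}
Let $i<j$. A point of position at most $i$ has position greater than $i$ in the opposite direction. So every point of $P_i$ enters the first $i$ positions at least once during a full turn. With $t=i-a(z)$, the number of points entering at $z$ is $\min(t,\mu-t)$ if $0<t<\mu$, and zero otherwise. Now sum over $i$.
\end{proof}

The next lemma is a version of the theorem of Alon and Gy\H{o}ri \cite{AG86} which allows collinear points.

\begin{lem}\label{lem:AG}
We have $\sum_z\Psi(z)\le(j-1)|P_j|$.
\end{lem}
\begin{proof}
Call a pair of points on $\ell_z$ \textit{high at $z$} if both have position at most $j$ just before the reversal, or both have position at most $j$ just after it. There are $\Psi(z)$ such pairs, and they lie in $P_j$. In each of them one point overtakes the other, that is, it precedes the other afterwards. It suffices to show that a given $p\in P_j$ overtakes in at most $j-1$ high pairs.

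Let $W$ be the set of generic directions in which $p$ has position at most $j$. Suppose that $W$ is not contained in a closed half circle. Then $0$ is a convex combination of at most three elements of $W$, and every other point precedes $p$ in one of these directions. This gives $|P|-1\le3(j-1)$, contrary to the choice of $j$. So $W$ lies in a smallest closed arc $[u_0,u_1]$ of length at most $\pi$, and $p$ belongs to no high pair outside this arc.

Let $r\le j$ be the position of $p$ just after $u_0$. If $p$ overtakes $q$ at a direction in $(u_0,u_1]$, then $q$ preceded $p$ throughout the previous half turn, in particular just after $u_0$. There are $r-1$ such points $q$. Just before $u_0$ the position of $p$ exceeds $j$. So if $p$ overtakes $q$ in a high pair at $u_0$, then the position of $q$ just after $u_0$ lies in $(r,j]$. There are $j-r$ such points.
\end{proof}

\subsection{The growth of the excess}

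\begin{lem}\label{lem:point}
Every crossing $z$ with $a(z)\le j$ satisfies $7\Phi(z)\le5\Psi(z)+2\chi(z)$.
\end{lem}
\begin{proof}
Let $\Delta=5\Psi+2\chi-7\Phi$. If $\mu\le b$, then $\Psi=\binom\mu2$ and $\Phi=\lfloor\mu^2/4\rfloor$, so $\Delta$ equals
\[ \Delta_0(\mu):=5\binom\mu2+6-2\mu-7\Big\lfloor\frac{\mu^2}4\Big\rfloor\ \ge\ \frac34(\mu-2)(\mu-4). \]
Since $\Delta_0(3)=1$, we have $\Delta_0(\mu)\ge0$ for all $\mu\ge2$.

If $b<\mu\le2b$, put $g=\mu-b$. Then $\Psi=\binom\mu2-g^2$, $\Phi=\lfloor\mu^2/4\rfloor-\binom{g+1}2$ and $\chi=3-\mu+g-2$. Hence
\[ \Delta=\Delta_0(\mu)-\tfrac12(g-1)(3g-8). \]
This is nonnegative for $g=1,2$. For $g\ge3$ it is nonnegative because $\mu\ge2g$ gives $\Delta_0(\mu)\ge3(g-1)(g-2)$.

If $\mu>2b$, then $\Phi=\binom b2$ and $\Psi=2\binom b2$, so $\Delta=\frac12(b-1)(3b-4)\ge0$.
\end{proof}

\begin{prop}\label{prop:growth}
For all $j\ge1$,
\[ E_j\le\frac{2m}{j}+8\,j^{2/5}n^{3/5}. \]
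\end{prop}
\begin{proof}
Let $J=\lfloor|P|/3\rfloor$ and $2\le j\le J$. Lemmas \ref{lem:euler}, \ref{lem:flux}, \ref{lem:AG} and \ref{lem:point} yield
\[ 7\sum_{i<j}|P_i|\le5(j-1)|P_j|+2m(j+3),\qquad\text{that is,}\qquad 7\sum_{i<j}E_i\le5(j-1)E_j+8m. \]
For all $j\ge1$ put $A_j=E_1+\dots+E_j-2m$. For $2\le j\le J$ we obtain $7A_{j-1}\le5(j-1)(A_j-A_{j-1})$. If $A_{j-1}>0$, it follows that
\[ \frac{A_j}{A_{j-1}}\ge1+\frac7{5(j-1)}\ge1+\frac7{5j}\Big(1+\frac1j\Big)\ge\Big(\frac{j+1}j\Big)^{7/5}. \]
So in the range $j\le J$, the quotient $A_j/(j+1)^{7/5}$ is nondecreasing once it is positive. For $j\ge J$ it is at most $n/(J+1)^{2/5}$, because $A_j\le jn$. Since $J+1>n/6$, we conclude that $A_j\le3(j+1)^{7/5}n^{3/5}$ for all $j\ge1$. Thus
\[ jE_j-2m\le A_{2j-1}\le3(2j)^{7/5}n^{3/5}\le8\,j^{7/5}n^{3/5}.\qedhere \]
\end{proof}

\section{Regular arcs}\label{sec:arcs}

From now on we assume $m\ge16$. We number the corners of $Q$ cyclically as $p_i$, $i\in\ZZ$, with period $k$.

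\subsection{Empty arcs}

\begin{defi}
An \textit{arc} is a sequence of consecutive corners of $Q$. It is \textit{empty} if its convex hull contains no further point of $P$.
\end{defi}

\begin{lem}\label{lem:noarc}
If no arc of $15$ corners is empty, then $E_{16}\ge\lfloor m/15\rfloor$.
\end{lem}
\begin{proof}
The convex hull of such an arc is the intersection of $Q$ with a half plane $(u,h)^+$. In a generic direction close to $u$, its points precede all other points of $P$. The first of them which is not a corner thus has position at most $16$. There are $\lfloor k/15\rfloor$ such arcs with disjoint convex hulls, and $P_{16}$ contains all $k\ge m$ corners as well.
\end{proof}

For the rest of this section we assume that $p_0,\dots,p_{14}$ is an empty arc.

\begin{lem}\label{lem:conic}
If $0\le i$ and $i+3\le j\le14$, then the chords $p_ip_j$ and $p_{i+1}p_{j-1}$ are parallel and their normal is radial. After an affine transformation we have $p_i=q_i$ for $0\le i\le14$, where $(q_i)_{i\in\ZZ}$ is one of the following sequences:
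\begin{align*}
\text{elliptic:}&\quad q_i=(\cos2i\theta,\sin2i\theta),\quad 0<\theta<\pi/13,\\
\text{parabolic:}&\quad q_i=(i,i^2),\\
\text{hyperbolic:}&\quad q_i=(\cosh2i\theta,\sinh2i\theta),\quad\theta>0.
\end{align*}
\end{lem}
\begin{proof}
Consider the half planes which contain $p_{i+1}$ and whose boundary crosses the interiors of the sides $p_ip_{i+1}$ and $p_{j-1}p_j$. They cut out exactly $p_{i+1},\dots,p_{j-1}$ from $P$, so they form a cell. This cell is a quadrilateral whose vertices correspond, in cyclic order, to the chords $p_ip_j$, $p_ip_{j-1}$, $p_{i+1}p_{j-1}$, $p_{i+1}p_j$. By Lemma \ref{lem:cell}, two opposite chords in this list are parallel with radial normal. As $p_ip_{j-1}$ and $p_{i+1}p_j$ meet, the first claim follows.

Let $w_i=p_{i+1}-p_i$. The chords with $j-i=3$ give $w_{i-1}+w_{i+1}=\lambda_iw_i$ for $1\le i\le12$. Those with $j-i=4$ show that $\lambda_iw_i+\lambda_{i+1}w_{i+1}$ is parallel to $w_i+w_{i+1}$. Hence all $\lambda_i$ have the same value $\lambda$. The vectors $w_0,\dots,w_{13}$ turn by less than $2\pi$ in total. This excludes $\lambda\le0$, for then any two consecutive steps would turn by at least $\pi$. The three listed sequences satisfy the same recursion with $\lambda=2\cos2\theta$, $2$ and $2\cosh2\theta$ respectively. An affine map matching the first three points therefore matches all of them. In the elliptic case the total turn is $26\theta<2\pi$.
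\end{proof}

\subsection{The model}

\begin{remdef}
For integers $s$ and $d\ge0$ with $s\equiv d\bmod2$ we define the \textit{model vertex} $[s,d]\in V$ of \textit{depth} $d$, in the three cases respectively, as
\[ \big((\cos s\theta,\sin s\theta),\cos d\theta\big),\qquad\big((s,-1),\tfrac14(s^2-d^2)\big),\qquad\big((-\cosh s\theta,\sinh s\theta),-\cosh d\theta\big). \]
In the elliptic case only depths with $d\theta<\pi$ will occur. Write $u_s$ for the first component of $[s,d]$ and $R_s$ for the meridian of direction $u_s$. The vertices $[s,d]$ descend along $R_s$ as $d$ grows. The \textit{model lines} at $[s,d]$ are the line containing $R_s$ and the lines $H_{q_i}$ with $2i=s\pm d$. There are three of them if $d>0$ and two if $d=0$.

With the convention $[s,-1]=v$, the \textit{model triangles} are those with vertices
\[ [s,d],\quad[s\pm1,d+1],\quad[s,d+2]\qquad(d\ge-1). \]
Around each model vertex they fill the sectors between the model lines. A model vertex is \textit{clean} if the lines of $\AAA$ through it are exactly the model lines.

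The parabolic model is the affine Tits arrangement $\tilde A_2^0$ of \cite{CG20}.
\end{remdef}

The next lemma says that a certain zigzag of model vertices is strictly concave.

\begin{lem}\label{lem:concave}
Let $3\le d\le6$. If $\alpha_p([s,d])=0$, then $\alpha_p$ is negative at $[s-1,d+3]$ or at $[s+1,d-3]$.
\end{lem}
\begin{proof}
We have $[s-1,d+3]+[s+1,d-3]=\kappa[s,d]-\varepsilon v$, where $(\kappa,\varepsilon)$ is respectively
\[ \big(2\cos\theta,\ 2(\cos\theta-\cos3\theta)\cos d\theta\big),\qquad(2,4),\qquad\big(2\cosh\theta,\ 2(\cosh3\theta-\cosh\theta)\cosh d\theta\big). \]
In each case $\varepsilon>0$, and $\alpha_p(v)=1$.
\end{proof}

We shall use three elementary facts.
\begin{enumerate}[label=(F\arabic*)]
\item If a side of a model triangle is an edge of $\AAA$ with clean endpoints, then the triangle is a chamber.
\item If two sides of a model triangle are edges of $\AAA$ and their common vertex is clean, then the triangle is a chamber.
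\item If model triangles which are chambers fill a straight angle at a model vertex, then this vertex is clean.
\end{enumerate}
The first two hold because a triangular chamber is determined by one side and the adjacent angles, or by two sides. The third holds because every line through the vertex enters or bounds the straight angle.

\subsection{Propagation}

\begin{defi}
We write $G(s,d)$ for the following statement: the model vertices $[s,e]$ with $0\le e\le d$ are clean, and $\AAA$ has no other vertex on $R_s$ between $v$ and $[s,d]$.
\end{defi}

\begin{lem}\label{lem:rules}
\begin{enumerate}[label=\alph*)]
\item If $d\ge4$ and $G(s,d)$ holds, then all model triangles between $R_s$ and $R_{s+1}$ whose vertices have depth at most $d$ are chambers, and $G(s+1,d-3)$ holds.
\item If $5\le d\le7$, then $G(s-1,d+1)$ and $G(s,d)$ imply $G(s+1,d-1)$.
\item If $d\ge6$ and $G(s+t,d-t)$ holds for $t=0,1,2,3$, then $G(s+2,d)$ holds.
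\end{enumerate}
\end{lem}
\begin{proof}
a) By (F1), the triangles $\{[s,e],[s+1,e+1],[s,e+2]\}$ with $0\le e\le d-2$ are chambers. By (F2) at $[s,e]$, so are the triangles $\{[s+1,e-1],[s,e],[s+1,e+1]\}$ with $2\le e\le d-2$. In particular $R_s$ and $R_{s+1}$ are consecutive radial meridians.

If $s$ is even, the only remaining triangle is $\{v,[s,0],[s+1,1]\}$, a chamber by (F2). Let $s$ be odd. The chamber at $v$ between $R_s$ and $R_{s+1}$ has the clean vertex $[s,1]$. Its third side lies on the line next to $R_s$ at this vertex, so it is the model triangle $\{v,[s+1,0],[s,1]\}$. Then $\{[s+1,0],[s,1],[s+1,2]\}$ is a chamber by (F2). Now $G(s+1,d-3)$ follows from (F3).

b) Let $z=[s+1,d-1]$. By a), the triangles
\[ \{[s+1,d-3],[s,d-2],z\}\qquad\text{and}\qquad\{[s,d-2],z,[s,d]\} \]
are chambers. So $z$ is the vertex following $[s+1,d-3]$ on $R_{s+1}$, and its three model lines belong to $\AAA$.

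By a), the segment from $[s-1,d+1]$ to $[s,d]$ and the segment from $[s+1,d-5]$ to $[s+1,d-3]$ are edges with clean endpoints. Applying (F1) to them, we find that
\begin{equation}\label{eq:edges}
[s,d],[s,d+2]\qquad\text{and}\qquad[s+1,d-3],[s+2,d-4]
\end{equation}
are the endpoints of two edges. Suppose that a further line $H_p$ passes through $z$. It meets the closures of the two chambers above only in $z$. Hence $\alpha_p$ is positive at $[s+1,d-3]$ and at $[s,d]$. By Lemma \ref{lem:concave} it is negative at $[s,d+2]$ or at $[s+2,d-4]$. Thus $H_p$ crosses the interior of one of the edges \eqref{eq:edges}, which is absurd. So $z$ is clean.

c) By a), the three segments joining $[s,d]$, $[s+1,d-1]$, $[s+2,d-2]$, $[s+3,d-3]$ consecutively are edges with clean endpoints. By (F1), the model triangles below them are chambers; their third vertices are $[s+1,d+1]$, $[s+2,d]$ and $[s+3,d-1]$. By (F2) at $[s+1,d-1]$ and at $[s+2,d-2]$, the two model triangles between these three are chambers. The three middle ones of these five chambers fill a straight angle at $[s+2,d]$. So this vertex is clean by (F3), and it is joined to $[s+2,d-2]$ by an edge.
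\end{proof}

\begin{prop}\label{prop:regular}
If $Q$ has an empty arc of $15$ corners, then the model is elliptic with $\theta=\pi/m$, the corners of $Q$ are the points $q_i$, and the radial meridians are the $R_s$. Moreover, $G(s,8)$ holds for all even $s$ and $G(s,7)$ for all odd $s$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:conic} the meridians $R_{14}$ and $R_{15}$ are radial. The half planes $[14,8]^+$ and $[15,7]^+$ contain no points of $P$ other than $p_3,\dots,p_{11}$ and $p_4,\dots,p_{11}$ respectively. So $G(14,8)$ and $G(15,7)$ hold.

Assume $G(s,8)$ and $G(s+1,7)$. Three applications of Lemma \ref{lem:rules} b) give
\[ G(s+2,6),\qquad G(s+3,5),\qquad G(s+4,4). \]
Two applications of c) then give $G(s+2,8)$ and $G(s+3,7)$. By induction, $G(s,8)$ or $G(s,7)$ holds for every $s\ge14$, according to its parity.

In particular, for $i\ge7$ the vertex $[2i+1,1]$ is clean and adjacent to $v$. This means that $q_iq_{i+1}$ is a side of $Q$. Hence $q_i=p_i$ for all $i\ge0$. The sequence $(q_i)$ is therefore periodic, so it is elliptic with $\theta=\pi/k$. By a), $R_s$ and $R_{s+1}$ are consecutive radial meridians for all $s\ge14$. Thus $k=m$, and the last assertion follows by periodicity.
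\end{proof}

\section{The second polygon}\label{sec:second}

\subsection{Extra points}

In this subsection we assume that $\AAA$ is sporadic and that $Q$ has an empty arc of $15$ corners. By Proposition \ref{prop:regular}, the model lines form a copy of $\AAA(2m,1)$ inside $\AAA$. The points of $P$ other than the corners are called \textit{extra points}. There is at least one of them. The statement $G(s,e)$ now simply says that $[s,e]^+$ contains no extra point.

\begin{lem}\label{lem:second}
There is an integer $d$ with $9\le d<m/2$ such that, with $\rho=\cos d\theta$, all extra points lie in the regular $m$-gon
\[ \Pi=\{x\in\RR^2\mid\langle x,u_s\rangle\le\rho\text{ for all }s\equiv d\bmod2\}, \]
and every side of $\Pi$ contains an extra point. Moreover $E_{d+2}\ge m/2$.
\end{lem}
\begin{proof}
Let $d$ be minimal such that $G(s,d)$ fails for some $s$. Then $d\ge9$. The half planes $[s,e]^+$ of depth $e=\lceil m/2\rceil$ cover the plane, so $d\le\lceil m/2\rceil$. If $G(s,d)$ held for one $s$, then by Lemma \ref{lem:rules} c) it would hold for $s+2$, and hence for all $s\equiv d$. So every $[s,d]^+$ contains an extra point.

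By Lemma \ref{lem:rules} a), the clean vertices $[s-1,d-1]$ and $[s,d-2]$ are joined by an edge. By (F1), so are $[s,d-2]$ and $[s,d]$. Therefore no extra point lies in the interior of $[s,d]^+$. Thus all extra points lie in $\Pi$, and each of the $m$ lines $\langle x,u_s\rangle=\rho$ contains one of them. As $\Pi$ is not empty, $\rho\ge0$. If $\rho=0$, then $m=2d$ and the origin is the only extra point, so $\AAA=\AAA(2m+1,1)$. Hence $\rho>0$ and $d<m/2$.

In a generic direction close to $u_s$, the first extra point lies on the side of $\Pi$ with normal $u_s$, and at most $d+1$ corners precede it. A point lies on at most two sides of $\Pi$, so $E_{d+2}\ge m/2$.
\end{proof}

For large $d$ we need more extra points. They are found in a thin wedge at the vertex $[s,d]$, which has to be triangulated.

\begin{prop}\label{prop:jump}
If $d\ge100$, then $E_{2d}\ge md/520$.
\end{prop}
\begin{proof}
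Here $\theta<\pi/200$. Put $\tau=\sin d\theta\ge2d\theta/\pi$ and $t_0=13\rho\theta^2$. We note that
\begin{equation}\label{eq:small}
\frac{2t_0}\tau\le\frac\theta2,\qquad\rho-\cos(d+2)\theta=2\sin\theta\,\sin(d+1)\theta\ge\theta\tau\ge60\,\theta^2.
\end{equation}
Fix $s\equiv d$ and use orthonormal coordinates $(x,y)$ with $u_s=(0,1)$. The chord belonging to $[s,d]$ lies on the line $y=\rho$ and ends in the corner $q=(\tau,\rho)$. For $t_0\le t\le2t_0$ let $\sigma_t$ be the segment consisting of the points
\[ \big((-\lambda t/\tau,1),\ \rho-t\big)\in V,\qquad0\le\lambda\le1. \]
It starts on $R_s$ and ends on $H_q$. By \eqref{eq:small}, its endpoints are interior to the two sides at $[s,d]$ of a model triangle $\{[s,d],[s\pm1,d+1],[s,d+2]\}$. So no other model line meets $\sigma_t$.

We claim that $\sigma_t$ meets $H_p$ for some extra point $p$. Otherwise $\sigma_t$ joins interior points of two edges of a single chamber. These edges lie on $R_s$ and $H_q$, and since the chamber is a triangle, they meet in $[s,d]$. So there is no vertex on $R_s$ strictly between the heights $\rho-t$ and $\rho$. But the side of $\Pi$ with normal $u_{s+4}$ contains an extra point, and its $y$-coordinate lies between $\rho\cos5\theta>\rho-t_0$ and $\rho\cos3\theta/\cos\theta<\rho$. This proves the claim.

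Let $p=(x,y)$ be such a point. Then
\begin{equation}\label{eq:online}
y=\rho-t+\lambda tx/\tau\qquad\text{for some }0\le\lambda\le1.
\end{equation}
Put $\xi=|x|/\rho$. By \eqref{eq:small} we have $y/\rho\ge1-26\theta^2-\theta\xi/2$. As $p\in\Pi$, we also have $\xi^2+(y/\rho)^2\le1+\tan^2\theta$. Together these give $\xi^2\le54\theta^2+\theta\xi$, so $\xi\le8\theta$ and
\begin{equation}\label{eq:near}
y\ge\rho(1-30\theta^2).
\end{equation}
Moreover $|x|/\tau\le13/d$, so \eqref{eq:online} yields $|\rho-y-t|\le26t_0/d$. One extra point can therefore only serve values of $t$ in an interval of length $52t_0/d$. It follows that at least $d/52$ extra points satisfy \eqref{eq:near}.

Now take a generic direction close to $u_s$. The first $\lceil d/52\rceil$ extra points satisfy \eqref{eq:near}. By \eqref{eq:small}, at most $d+1$ corners precede them, so they belong to $P_{2d}$. If a point of $\Pi$ satisfies \eqref{eq:near}, then its angle $\varphi$ with $u_s$ satisfies $\cos\varphi\ge(1-30\theta^2)\cos\theta\ge1-31\theta^2$, whence $\varphi\le9\theta$. The $m$ normals of $\Pi$ are $2\theta$ apart, so each point is counted for at most ten of them. Thus $P_{2d}$ contains at least $md/520$ extra points.
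\end{proof}

\subsection{The bound for the multiplicities}

\begin{theo}\label{thm:main}
If $\AAA$ is a sporadic simplicial arrangement of $n$ lines, then $m(\AAA)\le1300\,n^{3/5}$.
\end{theo}
\begin{proof}
Let $v$ be a vertex of multiplicity $m=m(\AAA)$. We may assume $m\ge16$. If no arc of $15$ corners is empty, then Lemma \ref{lem:noarc} and Proposition \ref{prop:growth} give
\[ \frac m{15}-1\le E_{60}\le\frac m{30}+42\,n^{3/5}, \]
so $m\le1290\,n^{3/5}$. Otherwise let $d$ be as in Lemma \ref{lem:second}. If $d<100$, then
\[ \frac m2\le E_{101}\le\frac m{50}+51\,n^{3/5}, \]
so $m\le107\,n^{3/5}$. If $d\ge100$, then Propositions \ref{prop:jump} and \ref{prop:growth} give
\[ \frac{md}{520}\le E_{2d}\le\frac md+11\,d^{2/5}n^{3/5}. \]
As $1/d\le d/10^4$, we obtain $m\le6050\,d^{-3/5}n^{3/5}\le400\,n^{3/5}$.
\end{proof}

\begin{rem}
Section \ref{sec:levels} only uses the order in which lines cross. The theorem as a whole needs straight lines: there are further infinite families of simplicial pseudoline arrangements with a vertex of linear multiplicity \cite{Be08}.
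\end{rem}

\section{Algebraic curves and symmetries}\label{sec:cons}

\subsection{Roots on a curve}

We need two results from the literature. The first is a quantitative form of a theorem of Elekes and Szab\'o \cite{ES13}.

\begin{theo}[{\cite[Thm.\ 6.1]{RSZ16}}]\label{thm:RSZ}
Let $C_1,C_2,C_3\subset\CC^2$ be irreducible curves of degree at most $D$, not necessarily distinct, and let $S_i\subset C_i$ be sets of at most $n$ points. Unless $C_1\cup C_2\cup C_3$ is a line or a cubic, $S_1\times S_2\times S_3$ contains only $O_D(n^{11/6})$ collinear triples of distinct points.
\end{theo}

\begin{prop}[{\cite[Prop.\ 1.7]{PT24}}]\label{prop:PT}
If $l$ roots of a simplicial arrangement of $n$ lines lie on an irreducible cubic curve, then $n\ge\frac87l-3$.
\end{prop}

The reduction to a cubic in the following proof is similar to the one in \cite{Co25}. Theorem \ref{thm:main} is what removes the linear components.

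\begin{theo}\label{thm:curves}
For every $D$ there is an $n_0$ such that a sporadic simplicial arrangement of $n\ge n_0$ lines has fewer than $\frac{19}{20}n$ roots on any algebraic curve of degree at most $D$.
\end{theo}
\begin{proof}
Assume that there are counterexamples with $n\to\infty$ for a fixed $D$, and decompose the curve into irreducible components over $\CC$. Collinear roots correspond to concurrent lines. So by Theorem \ref{thm:main}, only $O(n^{3/5})$ roots lie on linear components. Only $O(1)$ roots lie on two components. Let $S$ be the set of the remaining roots on the curve, and $T$ the set of all roots not in $S$. Then $|T|\le(\frac1{20}+o(1))n$, and a line of $\PP(V^*)$ contains at most $D$ points of $S$.

Call points of $S$ \textit{related} if they lie on a common component of degree three. Let $Y$ be the number of unrelated pairs. A component with more than nine real points and degree three is a real cubic, so Proposition \ref{prop:PT} gives
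\begin{equation}\label{eq:Y}
Y\ge\tfrac12|S|\big(|S|-\tfrac78(n+3)\big)\ge\big(\tfrac{57}{1600}-o(1)\big)n^2.
\end{equation}

For a line $\ell$ through at least two roots write $s_\ell=|\ell\cap S|$ and $t_\ell=|\ell\cap T|$. Melchior's equality \cite{Me41} for simplicial arrangements reads
\[ \sum_\ell(3-s_\ell-t_\ell)=3. \]
By Theorem \ref{thm:RSZ}, all but $O(n^{11/6})$ of the lines with $s_\ell\ge3$ contain exactly three points of $S$, and these are related. Therefore
\[ \sum_{s_\ell\ge2}(3-s_\ell)\ge Y-o(n^2). \]
A point of $T$ lies on at most $|S|/2$ lines with $s_\ell\ge2$, so $\sum_{s_\ell\ge2}t_\ell\le|S||T|/2$. If $s_\ell\le1$, then $3-s_\ell-t_\ell\ge-\binom{t_\ell}2$, and the numbers $\binom{t_\ell}2$ add up to at most $|T|^2/2$. Altogether
\[ Y\le\tfrac12|T|\,n+o(n^2)\le\big(\tfrac{40}{1600}+o(1)\big)n^2, \]
which contradicts \eqref{eq:Y}.
\end{proof}

\subsection{Symmetries}

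\begin{fol}
A sporadic simplicial arrangement of $n$ lines has at most $5200\,n^{3/5}$ projective automorphisms.
\end{fol}
\begin{proof}
The arrangement contains four lines in general position, so its automorphism group $\Gamma$ is finite. Hence $\Gamma$ is conjugate to a subgroup of $\mathrm{SO}(3)$. If $|\Gamma|>60$, then $\Gamma$ is cyclic or dihedral and contains a rotation of order $g\ge|\Gamma|/2>3$. A pole of this rotation cannot be interior to an edge or to a triangle. So it is a vertex, and the rotation permutes the edges at this vertex freely. Thus $g\le2m(\AAA)$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
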